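\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Compressible Euler equations in a porous medium]{Long time existence and homogenization for the compressible Euler equations in a periodic porous medium}
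\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract.}
We study well-prepared subsonic potential flows through an $\e$-periodic rigid medium of fixed volume fraction, in dimensions two and three. Solutions of size $\delta$ exist on times of order $1/\delta$, uniformly in $\e$. Large solutions converge to those of a homogenized hyperbolic system for as long as the latter are smooth and subsonic in the pores. Waves of amplitude $\e^2$ with an arbitrary smooth profile split into decoupled KdV waves. They stay smooth on times of order $\e^{-2}\log(1/\e)$, beyond the time scale on which the homogenized system develops shocks.

\tableofcontents

\section{Introduction}

We consider an inviscid compressible fluid which fills the pores of a rigid periodic medium. Let $d=2$ or $3$ and $\T^d=\R^d/\Z^d$. The fluid part of the unit cell is a smooth open set $Y\subset\T^d$ whose periodic lift $\widetilde Y\subset\R^d$ is connected. For $1/\e\in\N$, the fluid occupies
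$$\Oe=\{x\in\T^d:\ x/\e\in Y\}.$$
The solid may consist of isolated obstacles or, when $d=3$, be connected. Its volume fraction does not depend on $\e$.

The density $\rho$ and the velocity $u$ obey the Euler equations
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_t\rho+\na\cdot(\rho u)=g&&\text{in }\Oe,\\
&\p_tu+u\cdot\na u+\na h(\rho)=f&&\text{in }\Oe,\\
&u\cdot n=0&&\text{on }\p\Oe,
\end{aligned}\right.
\end{equation}
with the initial condition
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad u|_{t=0}=u_0.
\end{equation}
Here $n$ is the outer normal, $F=(g,f)$ is a given source, and $h(\rho)=\int_1^\rho r^{\gamma-2}dr$ with $\gamma\ge1$. The sound speed is $c_s=\rho^{(\gamma-1)/2}$, and a state is \emph{subsonic} if $|u|<c_s$. For $d=\gamma=2$, \eqref{euler} is the shallow water system in an array of piles or buildings.

There are two parameters, the period $\e$ and the amplitude $\delta$ of the motion. The fluid has to go around the obstacles, so that $\na u$ is of size $\delta/\e$ however smooth the macroscopic motion may be. The standard hyperbolic theory thus gives a lifespan of order $\e/\delta$ only. It does not even provide a fixed time interval on which to let $\e\to0$.

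For \emph{viscous} compressible fluids the limit $\e\to0$ leads to Darcy's law \cite{Mas02,HNO,GBNN}. For \emph{incompressible} inviscid fluids in two dimensions, a weakly nonlinear regime was treated in \cite{MP,LiM}, the critical size of the obstacles was found in \cite{LaM}, and dilute media were considered in \cite{HLW}. Duerinckx and Gloria \cite{DG} then handled a fixed volume fraction, under a non-degeneracy assumption on the limit. These works start from global solutions, so the question of the lifespan does not arise in them.

For inviscid compressible fluids, the \emph{linear} theory is classical \cite{SP}. Linear waves in a periodic medium are also known to disperse on the time scale $\e^{-2}$ \cite{SS,COV,DLS}. In the nonlinear case, averaged ``porosity'' models are used in hydraulics \cite{GSF}. Following LeVeque and Yong \cite{LY}, formal expansions and simulations have indicated that the dispersion created by the medium can replace shocks by solitary waves. We refer to \cite{KL,KLR,BK} in one dimension and to \cite{QK,ISR} in two dimensions. The KdV approximation has been proved for one-dimensional periodic lattices \cite{GMWZ} and for a periodic Boussinesq model \cite{BDS}, both of which are dispersive from the outset. We know of no earlier result on the uniform lifespan or on the limit $\e\to0$ for \eqref{euler}.

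In this paper we answer these questions for subsonic potential flows, both in the hyperbolic regime $\delta\sim1$ and in the Boussinesq regime $\delta\sim\e^2$. A vector field on $\Oe$ is called \emph{potential} if its lift to $\e\widetilde Y$ is a gradient. Our unknown will be
$$V=(B,q),\qquad B=\tfrac12|u|^2+h(\rho),\qquad q=\rho u .$$
The map $(\rho,u)\mapsto V$ is a diffeomorphism from the subsonic states onto an open set $\cO\subset\R^{1+d}$ (see Section \ref{sec:sym}), and it sends the rest state $(1,0)$ to $0$. The norms and the data we work with are the following.

\begin{definition}\label{def:norm}
Let $D_jv(x)=\e^{-1}\big(v(x+\e e_j)-v(x)\big)$. We denote by $\Gamma$ any monomial in the commuting operators
$$\p_t,\qquad D_1,\dots,D_d,\qquad \e\p_1,\dots,\e\p_d,$$
and by $|\Gamma|$ its degree. For $s\in\N$ we set $\|v(t)\|_s=\sum_{|\Gamma|\le s}\|\Gamma v(t)\|_{L^2(\Oe)}$.
\end{definition}

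\begin{definition}\label{def:adm}
Fix an integer $m\ge10$. Let $M\ge1$, $\delta\in(0,1]$, and let $\cK\subset\cO$ be compact. A pair $(V_0,F)$, smooth up to the boundary, is \emph{$(M,\delta,\cK)$-admissible} if
\begin{itemize}
\item[(i)] $V_0$ takes its values in $\cK$, and $u_0$ and $f(t)$ are potential;
\item[(ii)] the time derivatives at $t=0$, computed from \eqref{euler}, satisfy $\p_t^jq(0)\cdot n=0$ on $\p\Oe$ for all $j\ge0$;
\item[(iii)] $\|V(0)\|_m\le M\delta$, and $\|F(t)\|_m\le M\delta^2$ for all $t\geq0$.
\end{itemize}
We write $T^*_\e$ for the lifespan of the smooth subsonic solution of \eqref{euler}-\eqref{data}.
\end{definition}

\begin{remark}
Condition (iii) allows $V$ to oscillate at the pore scale with its full amplitude. It excludes fast oscillations in time of that amplitude. Some preparation of the data is needed for strong convergence even in linear problems \cite{BFM}. A fluid at rest, set in motion by a smooth macroscopic source which vanishes near $t=0$ and has $\curl f=0$, is admissible. Further admissible data are constructed below.
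\end{remark}

Our first result gives a lifespan which does not depend on the period.

\begin{theorem}\label{thm1}
Given $M$ and $\cK$, there exist $T,C>0$, independent of $\e$ and $\delta$, such that for all $(M,\delta,\cK)$-admissible data
$$T_\e^*>T/\delta\qquad\text{and}\qquad\sup_{0\le t\le T/\delta}\|V(t)\|_m\le C\delta .$$
\end{theorem}

The second result identifies the limit when $\delta=1$. Let $\av{\cdot}$ denote the mean over $Y$. A \emph{cell flow} with parameters $(b,\xi)\in\R\times\R^d$ is a smooth subsonic solution on $\overline Y$ of
\begin{equation}\label{cell}
u=\xi+\na\chi,\qquad \tfrac12|u|^2+h(\rho)=b,\qquad \na\cdot(\rho u)=0,\qquad u\cdot n|_{\p Y}=0,
\end{equation}
where $\chi$ is periodic and $\av\chi=0$. By Lemma \ref{lem:cell}, a cell flow is determined by its mean $\bar V=(b,\bar q)$, $\bar q=\av{\rho u}$, which ranges over an open set $\cO_{\rm hom}\ni0$. We write $\cV(y,\bar V)=(b,\rho u(y))$ and regard $\bar\rho=\av\rho$ and $\xi$ as functions of $\bar V$. The \emph{homogenized system} is
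\begin{equation}\label{hom}
\p_t\bar\rho+\na\cdot\bar q=g,\qquad \p_t\xi+\na b=f\qquad\text{on }\T^d .
\end{equation}
It is symmetric hyperbolic in $\bar V$, again by Lemma \ref{lem:cell}.

\begin{theorem}\label{thm2}
Let $F\in C_c^\infty(\R\times\T^d)$ with $\curl f=0$. Let $(V_0^\e,F)$ be $(M,1,\cK)$-admissible, and assume that $|Y|^{-1}\mathbf 1_{\Oe}V_0^\e$ converges weakly in $L^2(\T^d)$ to a smooth function $\bar V_0$ as $\e\to0$.

Then $\bar V_0$ takes its values in $\cO_{\rm hom}$. Let $\bar V$ be the maximal smooth $\cO_{\rm hom}$-valued solution of \eqref{hom} with this datum, and let $T_{\rm hom}$ be its lifespan. For every $T<T_{\rm hom}$ and all small $\e$, we have $T_\e^*>T$ and
\begin{equation}\label{rate}
\sup_{[0,T]}\big\|V^\e-\cV(\tfrac x\e,\bar V)\big\|_{L^2}\le C\Big(\e+\big\|V_0^\e-\cV(\tfrac x\e,\bar V_0)\big\|_{L^2}\Big).
\end{equation}
Moreover, $V^\e-\cV(x/\e,\bar V)$ tends to $0$ uniformly on $[0,T]\times\Oe$.

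Conversely, every smooth $\bar V_0:\T^d\to\cO_{\rm hom}$ with $\curl\xi(\bar V_0)=0$ is the limit of such a family, for which the right-hand side of \eqref{rate} is at most $C\e$.
\end{theorem}

The third result concerns $\delta=\e^2$. For $k\in\R^d$, let $\chi_k$ and $\vartheta_k$ be the periodic functions with zero mean such that, with $E_k=k+\na\chi_k$ and $c_k=\av{|E_k|^2}^{1/2}$,
\begin{equation}\label{corr}
\na\cdot E_k=0,\quad -\Delta\vartheta_k=|E_k|^2-c_k^2\quad\text{in }Y,\qquad E_k\cdot n=\p_n\vartheta_k=0\quad\text{on }\p Y.
\end{equation}
Set $\beta_k=\av{|\na\vartheta_k|^2}$. We assume that
\begin{equation}\label{span}
\text{the normals to }\p Y\text{ span }\R^d,
\end{equation}
which holds as soon as there is one bounded obstacle. Then $c_k$ and $\beta_k$ are positive for $k\neq0$ (Lemma \ref{lem:beta}).

Let $b_0,\varphi_0\in C^\infty(\T^d)$ have zero mean. Let $\mathcal P$ be the set of primitive vectors of $\Z^d$, both signs included. For $k\in\mathcal P$, let $\eta_k(\tau,\theta)$ be the global solution on $\R\times\T$ of
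\begin{equation}\label{kdv}
\left\{\begin{aligned}
&\p_\tau\eta_k+\frac{(\gamma+1)c_k}{2}\,\eta_k\p_\theta\eta_k+\frac{\beta_k}{2c_k}\,\p_\theta^3\eta_k=0,\\
&\eta_k(0,\theta)=\frac12\sum_{j\in\Z\setminus\{0\}}\big(\hat b_0(jk)+2\pi i\,jc_k\,\hat\varphi_0(jk)\big)e^{2\pi ij\theta}.
\end{aligned}\right.
\end{equation}
We superpose these waves by setting
$$V_{\rm KdV}(t,x)=\e^2\sum_{k\in\mathcal P}\eta_k(\e^2t,\,k\cdot x-c_kt)\,\Big(1,\ \frac{E_k(x/\e)}{c_k}\Big).$$
Each nonzero lattice vector can be written as $jk$ in exactly two ways. Hence, with $E_i=E_{e_i}$,
$$V_{\rm KdV}(0,x)=\e^2\Big(b_0(x),\ \sum_i\p_i\varphi_0(x)E_i(x/\e)\Big).$$

\begin{theorem}\label{thm3}
Assume \eqref{span} and $F=0$. Let $(V_0^\e,0)$ be $(M,\e^2,\cK)$-admissible, with $\|V^\e_0-V_{\rm KdV}(0)\|_{L^2}\le M\e^3$. There exist $\tau_0,C>0$ such that, for all small $\e$,
$$T_\e^*>\tau_0\,\e^{-2}\log(1/\e),$$
and for $0\le t\le\tau_0\e^{-2}\log(1/\e)$
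$$\|(V^\e-V_{\rm KdV})(t)\|_{L^2}\le Ce^{C\e^2t}\e^3,\qquad \|(V^\e-V_{\rm KdV})(t)\|_{L^\infty}\le C\e^{5/2}.$$
Such data exist for every $(b_0,\varphi_0)$, with suitable $M$ and $\cK$.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{span} and $F=0$. Let $k\in\mathcal P$, and let $\eta^0\in C^\infty(\T)$ be nonzero with zero mean. For small $\e$, system \eqref{hom} has a simple wave $\bar V$ with $b(0,x)=\e^2\eta^0(k\cdot x)$, whose gradient blows up at
$$T_{\rm hom}=\frac{2+O(\e^2)}{(\gamma+1)c_k\max(-\p_\theta\eta^0)}\ \e^{-2}.$$
The $(M,\e^2,\cK)$-admissible data which lie within $M\e^3$ of $\cV(x/\e,\bar V(0))$ in $L^2$ satisfy $T_\e^*\ge C^{-1}\log(1/\e)\,T_{\rm hom}$. Such data exist.
\end{corollary}

\section{Preliminaries}

\subsection{Notations}
The scalar product of $L^2(\Oe)$ is $(\cdot\,|\,\cdot)$. We set $Z=(\p_t,D_1,\dots,D_d)$ and $\mathsf T_jv=v(\cdot+\e e_j)$. Constants may depend on $Y$, $\gamma$ and $m$, but never on $\e$ or $\delta$. Given $\cK$, we fix $r\in(0,1)$ so small that the closed $r$-neighborhood $\cK'$ of $\cK$ lies in $\cO$.

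Applied to a function on $\Oe$, the symbol $O(\e^j)$ means $\e^jG_\e(t,x,x/\e)$, where $G_\e(t,x,y)$ and all its derivatives are bounded uniformly in $\e$ on the time interval under consideration. Since $D_i$ acts only on the slow variable of $G_\e$, such a function satisfies $\|\cdot\|_s\le C_s\e^j$ for every $s$.

The rest of this section introduces the symmetrizer and three technical lemmas. In Section 3 we prove Theorem \ref{thm1} and a stability estimate. Theorem \ref{thm2} is proved in Section 4, and Theorem \ref{thm3} and its corollary in Section 5. The proofs of Lemmas \ref{lem:sob} and \ref{lem:divcurl} are given in the Appendix.

\subsection{Symmetrizer of \eqref{euler}}\label{sec:sym}
Let $U=(\rho,u)$ and $H(U)=\frac12\rho|u|^2+\int_1^\rho h$. Then
$$V=H'(U),\qquad H''(U)=\begin{pmatrix}c_s^2/\rho&u^T\\ u&\rho I\end{pmatrix},$$
and $H''$ is positive definite exactly at the subsonic states.

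Since $c_s^2=1+(\gamma-1)h$, these states are characterized by $(\gamma+1)|u|^2<2+2(\gamma-1)B$. For fixed $B$ this is a ball in $u$. On this ball $\rho=h^{-1}(B-|u|^2/2)$, and
\begin{equation}\label{P}
\frac{\p q}{\p u}=P:=\rho\Big(I-\frac{u\otimes u}{c_s^2}\Big)>0,\qquad \frac{\p q}{\p B}=\frac{\rho u}{c_s^2}.
\end{equation}
So $u\mapsto q$ is strictly monotone for fixed $B$, and $H'$ is a diffeomorphism from the subsonic states onto an open set $\cO$. Let $\Theta$ be its inverse and $A=\Theta'=(H'')^{-1}$. The matrix $A(V)$ is symmetric positive definite, and its lower right $d\times d$ block is $S=P^{-1}$.

For fixed $\e$, smooth data with $\rho_0>0$ which satisfy the compatibility conditions of all orders generate a unique smooth solution of \eqref{euler} on a short time interval. This is the classical local theory \cite{BdV,Sch,Gues}. It is usually stated in $\R^d$, and it carries over to the flat torus by finite speed of propagation. By Kelvin's circulation theorem, $u$ remains potential if $u_0$ and $f$ are. Then $u\cdot\na u=\frac12\na|u|^2$, and \eqref{euler} becomes
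\begin{equation}\label{sym}
A(V)\p_tV+JV=F,\qquad q\cdot n|_{\p\Oe}=0,\qquad\text{where }JV=(\na\cdot q,\na B).
\end{equation}
The operator $J$ has constant coefficients, and $(JV\,|\,V)=0$ whenever $q\cdot n=0$. An energy estimate for \eqref{sym} therefore involves $\p_tA$, but not the large quantity $\na A$. Moreover, the operators $Z$ commute with $J$ and preserve the boundary condition.

\begin{remark}
Symmetrization by the Hessian of a conserved density is classical \cite{FL}, as is the role of a constant antisymmetric operator in singular limits \cite{KM}. Saut and Xu \cite{SX} use a symmetrizer with the same off-diagonal velocity entries to reach times of order the inverse of the amplitude for Boussinesq-Full dispersion systems. Differences along the period lattice are a known tool for elliptic equations \cite{MS,AKS}. We recover the remaining derivatives from the divergence and the curl, as in \cite{Sch}.
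\end{remark}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:sob}
We have
\begin{equation}\label{sob}
\|v\|_{L^\infty(\Oe)}\le C\|v\|_4 .
\end{equation}
If $I$ is a time interval of length at least $\ell>0$ and $[v]_s=\sup_I\|v(t)\|_s$, then for $0\le s\le m$
\begin{equation}\label{interp}
[v]_s\le C(\ell)\,[v]_0^{1-s/m}[v]_m^{s/m}.
\end{equation}
\end{lemma}

When $V$ takes its values in a compact subset of $\cO$, we modify $A$ away from that set so that it becomes smooth and compactly supported on $\R^{1+d}$. The next lemma then applies to its entries.

\begin{lemma}\label{lem:prod}
Let $m\ge10$, $a\in C_c^\infty(\R^{1+d})$ and $\|V\|_{m-1}\le K$. Then, with $C=C(a,m,K)$,
\begin{align}
\|[\Gamma,a(V)]v\|_{L^2}&\le C\|v\|_{|\Gamma|-1}&&\text{if }1\le|\Gamma|\le m-1,\label{com1}\\
\|[\Gamma,a(V)]\p_tV\|_{L^2}&\le C\|V\|_{m-1}\|V\|_m&&\text{if }|\Gamma|\le m.\label{com2}
\end{align}
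\end{lemma}

\begin{proof}
The discrete product and chain rules are
$$D_j(vw)=vD_jw+(D_jv)\mathsf T_jw,\qquad D_ja(V)=\int_0^1a'\big((1-\sigma)V+\sigma\mathsf T_jV\big)D_jV\,d\sigma .$$
By induction, for $1\le|\Gamma|\le m$ the function $\Gamma a(V)$ is a finite sum of integrals, over parameters in $[0,1]$, of terms
$$a^{(p)}(V^0)[\Gamma_1V^1,\dots,\Gamma_pV^p],\qquad |\Gamma_i|\ge1,\quad \textstyle\sum_i|\Gamma_i|=|\Gamma|.$$
Here each $V^i$ is a convex combination of lattice translates of $V$. All the $\Gamma_i$ except the longest one have degree at most $m/2\le m-5$, so the corresponding factors are bounded in $L^\infty$ by \eqref{sob}. Therefore
$$\|\Gamma a(V)\|_{L^2}\le C\|V\|_{|\Gamma|}\quad(1\le|\Gamma|\le m),\qquad \|\Gamma a(V)\|_{L^\infty}\le C\|V\|_{m-1}\quad(1\le|\Gamma|\le m-5),$$
the second bound being a consequence of the first one and of \eqref{sob}.

The commutator $[\Gamma,a(V)]v$ is a sum of products of $\Gamma'a(V)$ with a translate of $\Gamma''v$, where $|\Gamma'|\ge1$ and $|\Gamma'|+|\Gamma''|=|\Gamma|$. If $|\Gamma'|\le m-5$, we take the first factor in $L^\infty$ and the second in $L^2$. This is enough for both estimates.

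If $|\Gamma'|\ge m-4\geq6$, we take the first factor in $L^2$ and the second in $L^\infty$. In the case of \eqref{com1}, we have $|\Gamma'|\le m-1$ and $|\Gamma''|+4\le|\Gamma|-2$. In the case of \eqref{com2}, we have $|\Gamma''|\le4$, so that $\|\Gamma''\p_tV\|_{L^\infty}\le C\|V\|_9\le C\|V\|_{m-1}$.
\end{proof}

For a matrix field $S$ and a vector field $v$, set $(\curl_Sv)_{il}=(S\p_iv)_l-(S\p_lv)_i$. No derivative falls on $S$ in this expression.

\begin{lemma}\label{lem:divcurl}
Let $S$ be symmetric, with $K^{-1}I\le S\le KI$ and $\e|\na S|\le K$ on $\Oe$. Let $j\ge0$, and let $v$ be smooth with $v\cdot n=0$ on $\p\Oe$. Then, with $C=C(j,K)$,
$$\|(\e\na)^{j+1}v\|_{L^2}\le C\sum_{|\mu|=j}\Big(\|\e\na\cdot(\e\p)^\mu v\|_{L^2}+\|\e\curl_S(\e\p)^\mu v\|_{L^2}\Big)+C\sum_{i\le j}\|(\e\na)^iv\|_{L^2}.$$
\end{lemma}

\section{Long time existence for \eqref{euler}-\eqref{data}}

\subsection{Proof of Theorem \ref{thm1}}
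The theorem follows from an a priori estimate which is linear in the highest norm.

\begin{proposition}\label{prop:apriori}
Let $m\ge10$. Let $V$ be a smooth potential solution of \eqref{euler} on $[0,t^*)$, with $t^*<\infty$, such that
\begin{equation}\label{ansatz}
V(t,x)\in\cK',\qquad \|V(t)\|_{m-1}\le K\qquad\text{for all }t<t^*.
\end{equation}
Then $T_\e^*>t^*$, and there is $C=C(m,K,\cK')$ such that for $t\le t^*$
\begin{equation}\label{apriori}
\|V(t)\|_m\le C\exp\Big(C\int_0^t\|V\|_{m-1}\Big)\Big(\|V(0)\|_m+\int_0^t\|F\|_m\Big)+C\|F(t)\|_{m-1}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $T\le1$. Let $t^*\le\min(T^*_\e,T/\delta)$ be the largest time such that \eqref{ansatz} holds with $K=M+1$ and $\int_0^{t^*}\|V\|_{m-1}\le1$. By \eqref{apriori}, $\|V\|_m\le C_1\delta$ on $[0,t^*]$, with $C_1=C_1(M,\cK)$. Since $\|\p_tV\|_{m-1}\le\|V\|_m$, we obtain for $t\le t^*$
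\begin{equation}\label{drift}
\|V(t)\|_{m-1}\le M\delta+C_1\delta t,\qquad \|V(t)-V_0\|_{L^\infty}\le CC_1\delta t .
\end{equation}
Choose $T$ such that $C_1T\le1/2$ and $CC_1T\le r/2$. All three conditions defining $t^*$ then hold with room to spare at $t^*$. As $T^*_\e>t^*$, this forces $t^*=T/\delta$.
\end{proof}

\subsection{A priori estimates}
We now prove Proposition \ref{prop:apriori}.

\medskip
{\bf Step 1. Estimate on the derivatives at the pore scale.} We claim that
\begin{equation}\label{elliptic}
\|V\|_m\le C\sum_{|\alpha|\le m}\|Z^\alpha V\|_{L^2}+C\|F\|_{m-1}.
\end{equation}
For $0\le j\le s\le m$, let $X_{s,j}$ be the sum of $\|\Gamma V\|_{L^2}$ over the monomials of degree at most $s$ which contain at most $j$ factors $\e\p_i$. Thus $X_{s,s}=\|V\|_s$, while $X_{s,0}$ involves only the operators $Z$. Fix $j<s$ and set
$$R=X_{s,j}+\|V\|_{s-1}+\|F\|_{s-1}.$$
Let $\Gamma=(\e\p)^\mu Z^\alpha$ with $|\mu|=j$ and $|\alpha|+j\le s-1$. By \eqref{sym},
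$$\e J\Gamma V=\e\big(\Gamma F-A\,\p_t\Gamma V-[\Gamma,A]\p_tV\big).$$
The monomial $\p_t\Gamma$ is counted in $X_{s,j}$, and the commutator is bounded by $C\|V\|_{s-1}$ thanks to \eqref{com1}. Hence
\begin{equation}\label{div}
\|\e\na\Gamma B\|_{L^2}+\|\e\na\cdot\Gamma q\|_{L^2}\le CR .
\end{equation}

Next, $\p_iu=S\p_iq+a\,\p_iB$, where $a(V)$ is the lower left block of $A(V)$. The condition $\curl u=0$ therefore reads
$$(\curl_Sq)_{il}=a_i\p_lB-a_l\p_iB .$$
We apply $\e\Gamma$ to this identity, and use \eqref{com1} with $v=\e\na V$ together with \eqref{div}. This gives $\|\e\curl_S\Gamma q\|_{L^2}\le CR$.

The field $Z^\alpha q$ is tangent to $\p\Oe$, and $\e|\na S|\le C$ by \eqref{sob}. So Lemma \ref{lem:divcurl} yields $\|(\e\na)^{j+1}Z^\alpha q\|_{L^2}\le CR$. With \eqref{div}, we have shown that $X_{s,j+1}\le CR$. An induction on $j$ gives
$$\|V\|_s\le C\big(X_{s,0}+\|V\|_{s-1}+\|F\|_{s-1}\big),$$
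and an induction on $s$ gives \eqref{elliptic}.

\medskip
{\bf Step 2. The energy estimate.} Define
$$\mathcal E=\sum_{|\alpha|\le m}\big(A(V)Z^\alpha V\,|\,Z^\alpha V\big),$$
so that $\mathcal E^{1/2}$ is comparable to $X_{m,0}$. We have
$$A\,\p_tZ^\alpha V+JZ^\alpha V=Z^\alpha F-[Z^\alpha,A]\p_tV,\qquad Z^\alpha q\cdot n=0 .$$
Since $(JZ^\alpha V\,|\,Z^\alpha V)=0$,
$$\frac{d\mathcal E}{dt}=\sum_{|\alpha|\le m}\Big\{\big((\p_tA)Z^\alpha V\,|\,Z^\alpha V\big)+2\big(Z^\alpha F-[Z^\alpha,A]\p_tV\,|\,Z^\alpha V\big)\Big\}.$$
By \eqref{sob}, $\|\p_tA\|_{L^\infty}\le C\|V\|_{m-1}$. Using \eqref{com2}, and then \eqref{elliptic} and \eqref{ansatz}, we get
$$\frac{d}{dt}\mathcal E^{1/2}\le C\|V\|_{m-1}\|V\|_m+C\|F\|_m\le C\|V\|_{m-1}\mathcal E^{1/2}+C\|F\|_m .$$
Gronwall's lemma and \eqref{elliptic} give \eqref{apriori} for $t<t^*$.

\medskip
{\bf Step 3. Continuation.} Now $\|V\|_m$ is bounded on $[0,t^*)$, so Steps 1 and 2 apply with $m+1$ in place of $m$, and so on. For fixed $\e$, all the derivatives of $V$ are therefore bounded, and $V$ is smooth up to $t=t^*$. Its value at $t^*$ is subsonic and satisfies the compatibility conditions of all orders. The local theory extends the solution beyond $t^*$. \qed

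\subsection{Stability of approximate solutions}
An \emph{approximate solution with source $F_a$} is a smooth function $V_a=(B_a,q_a)$ which solves \eqref{sym}, including the boundary condition, with $F_a$ in place of $F$. It is not required to be potential.

\begin{proposition}\label{prop:stab}
There is $C_0=C_0(M,\cK)$ with the following property. Let $(V_0,F)$ be $(M,\delta,\cK)$-admissible and let $T>0$. Let $V_a$ be an approximate solution on $[0,T/\delta]$, with values in $\cK$ and $\|V_a\|_m\le M\delta$. Assume that
$$\|V_0-V_a(0)\|_{L^2}+\int_0^{T/\delta}\|F-F_a\|_{L^2}\,dt\le\kappa\delta,\qquad \kappa\le e^{-C_0(1+T)} .$$
Then $T^*_\e>T/\delta$. On $[0,T/\delta]$, the solution takes its values in $\cK'$ and satisfies
\begin{equation}\label{stab}
\|V(t)\|_m\le C_0e^{C_0\delta t}\delta,\qquad \|(V-V_a)(t)\|_{L^2}\le C_0e^{C_0\delta t}\kappa\delta .
\end{equation}
\end{proposition}

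\begin{proof}
Let $t^*\le\min(T^*_\e,T/\delta)$ be the largest time such that
\begin{equation}\label{ansatz2}
V\in\cK',\qquad\|V\|_{m-1}\le(M+1)\delta\qquad\text{on }[0,t^*).
\end{equation}
Proposition \ref{prop:apriori} with $K=M+1$ gives $T^*_\e>t^*$ and $\|V(t)\|_m\le Ce^{C\delta t}\delta$ on $[0,t^*]$.

The difference $W=V-V_a$ satisfies the boundary condition and
$$A(V)\p_tW+JW=F-F_a-\big(A(V)-A(V_a)\big)\p_tV_a .$$
Both $\p_tV$ and $\p_tV_a$ are bounded by $C\delta$ in $L^\infty$. Taking the scalar product with $W$, we find $\|W(t)\|_{L^2}\le Ce^{C\delta t}\kappa\delta$ on $[0,t^*]$.

It remains to show that $t^*=T/\delta$. As in \eqref{drift}, there is $\ell=\ell(M,\cK)>0$ such that \eqref{ansatz2} holds with room to spare for $t\le\min(\ell,t^*)$. If $t^*\ge\ell$, we apply \eqref{interp} on $[0,t^*]$ and obtain
$$\sup_{[0,t^*]}\big(\|W\|_{m-1}+\|W\|_{L^\infty}\big)\le Ce^{CT}\kappa^{1/m}\delta .$$
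If $C_0$ is large enough, the right-hand side is at most $r\delta/2$. Since $V_a\in\cK$ and $\|V_a\|_{m-1}\le M\delta$, this again improves \eqref{ansatz2}. Hence $t^*=T/\delta$.
\end{proof}

The same proposition produces admissible data. We start from an approximate solution in the past and switch off its residual before $t=0$.

\begin{lemma}\label{lem:prep}
Let $t_0>0$, and let $F$ be smooth on $[-t_0,\infty)$, with $f$ potential and $\|F\|_m\le M\delta^2$. Let $V_a$ be an approximate solution on $[-t_0,0]$, with values in $\cK$, such that $u_a$ is potential and
$$f_a=f,\qquad \|V_a\|_m\le M\delta,\qquad\|g_a-g\|_m\le M\e\delta^2 .$$
There is $M'=M'(M,\cK,t_0)$ such that, for small $\e$, one can find $V_0$ with $(V_0,F)$ $(M',\delta,\cK')$-admissible and $\|V_0-V_a(0)\|_{L^2}\le M'\e\delta$.
\end{lemma}

\begin{proof}
Let $\lambda(t)\in[0,1]$ be smooth, equal to $1$ near $-t_0$ and to $0$ for $t\ge-t_0/2$. We solve \eqref{euler} from time $-t_0$, with datum $V_a(-t_0)$ and source $F+\lambda(F_a-F)$. Since $u_a$ is potential, $V_a$ is an exact smooth solution of this problem near $t=-t_0$. The compatibility conditions therefore hold, and the data are $(CM,\delta,\cK)$-admissible.

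Proposition \ref{prop:stab} applies with $T=t_0\delta$ and $\kappa=Mt_0\e$. Let $V_0$ be the value of the solution at $t=0$. Near that time the source is $F$, so $(V_0,F)$ satisfies (i) and (ii) in Definition \ref{def:adm}. The required bounds are \eqref{stab}.
\end{proof}

\section{Homogenization in the hyperbolic regime}

\subsection{The cell problem}

\begin{lemma}\label{lem:cell}
A cell flow is determined by $(b,\xi)$, and also by $\bar V=(b,\bar q)$. The set $\cO_{\rm hom}$ of these means is an open neighborhood of $0$, and $\chi$ and $\cV$ are smooth functions of $(y,\bar V)\in\overline Y\times\cO_{\rm hom}$. The Jacobian matrix $\bar A$ of the map $\bar V\mapsto(\bar\rho,\xi)$ is symmetric positive definite.
\end{lemma}

\begin{proof}
If $q$ is divergence free and tangent to $\p Y$, then for every periodic $\chi$
\begin{equation}\label{orth}
\av{q\cdot(\xi+\na\chi)}=\av q\cdot\xi .
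\end{equation}
For two cell flows with the same $b$, this gives
$$\av{(q_1-q_2)\cdot(u_1-u_2)}=(\bar q_1-\bar q_2)\cdot(\xi_1-\xi_2).$$
By the strict monotonicity in \eqref{P}, we have $u_1=u_2$ as soon as $\xi_1=\xi_2$ or $\bar q_1=\bar q_2$. Furthermore, $u$ determines $\xi$ and $\chi$. Indeed, if $\xi+\na\chi=0$, then $\xi\cdot y+\chi$ is constant on the connected set $\widetilde Y$, which forces $\xi=0$.

Consider the map $(b,\xi,\chi)\mapsto(\na\cdot q,\ q\cdot n|_{\p Y})$ near a cell flow. Its derivative with respect to $\chi$ is
$$\dot\chi\mapsto\big(\na\cdot(P\na\dot\chi),\ n\cdot P\na\dot\chi\big).$$
By Schauder theory, for every $j\geq0$ this is an isomorphism from the functions of $C^{j+2,1/2}(\overline Y)$ with zero mean onto the pairs $(h_1,h_2)\in C^{j,1/2}(\overline Y)\times C^{j+1,1/2}(\p Y)$ with $\int_Yh_1=\int_{\p Y}h_2$. The nonlinear map takes its values in the same space of pairs. By the implicit function theorem and uniqueness, the parameters $(b,\xi)$ of cell flows form an open set, on which $\chi$ depends smoothly. This set contains the rest state.

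Denote variations of a cell flow by dots. For $\dot b=0$ and $\dot\xi\ne0$, \eqref{orth} gives $\dot{\bar q}\cdot\dot\xi=\av{P\dot u\cdot\dot u}>0$. So the injective map $(b,\xi)\mapsto\bar V$ is a diffeomorphism onto an open set. Finally, for two arbitrary variations, \eqref{orth} gives
$$\av{\dot\cV_1\cdot A(\cV)\dot\cV_2}=\av{\dot b_1\dot\rho_2+\dot q_1\cdot\dot u_2}=\dot b_1\dot{\bar\rho}_2+\dot{\bar q}_1\cdot\dot\xi_2=\dot{\bar V}_1\cdot\bar A\,\dot{\bar V}_2 .$$
Since $\av{\dot\cV}=\dot{\bar V}$, the matrix $\bar A$ is symmetric positive definite.
\end{proof}

Thus \eqref{hom} reads $\bar A(\bar V)\p_t\bar V+J\bar V=F$. Being symmetric hyperbolic, it has a unique maximal smooth solution, forward and backward in time, for every smooth $\cO_{\rm hom}$-valued datum \cite{Maj}.

\subsection{Structure of the admissible data}

\begin{lemma}\label{lem:data}
Under the assumptions of Theorem \ref{thm2}, $\bar V_0$ takes its values in $\cO_{\rm hom}$, and
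$$\|V_0^\e-\cV(x/\e,\bar V_0)\|_{L^\infty(\Oe)}\to0 .$$
\end{lemma}

\begin{proof}
By \eqref{sob}, the functions $\Gamma V^\e(0)$ with $|\Gamma|\le6$ are uniformly bounded. In particular, the means of $V_0^\e$ over the fluid part of the cells $z+\e[0,1)^d$, $z\in\e\Z^d$, have bounded difference quotients. By the Arzel\`a--Ascoli theorem and the weak convergence, these means converge uniformly to $\bar V_0$.

Let $z_\e\in\e\Z^d$ tend to a point $x_0$. Along a subsequence, the functions $y\mapsto V_0^\e(z_\e+\e y)$ converge in $C^3$ on bounded parts of the closure of $\widetilde Y$. The limit $V^*=(B^*,q^*)$ takes its values in $\cK$ and satisfies $q^*\cdot n=0$. It is periodic, because $D_jV_0^\e$ is bounded. It satisfies $\na B^*=0$ and $\na\cdot q^*=0$, because $\e JV^\e=\e(F-A\p_tV^\e)$ tends to $0$ uniformly at $t=0$.

The velocity $u^*$ has no circulation in $\widetilde Y$, so $u^*=\na\phi$ there. Each function $\phi(y+e_j)-\phi(y)$ has zero gradient, hence is a constant $\xi_j$. Therefore $u^*=\xi+\na\chi$ with $\chi$ periodic. By elliptic regularity $V^*$ is smooth, so it is a cell flow, and its mean is $\bar V_0(x_0)$.

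It follows that $\bar V_0(x_0)\in\cO_{\rm hom}$ and $V^*=\cV(\cdot,\bar V_0(x_0))$. As the points $z_\e$ and the subsequence were arbitrary, the convergence is uniform.
\end{proof}

\subsection{Approximate solutions}

\begin{lemma}\label{lem:wkb}
Let $\bar V$ be a smooth $\cO_{\rm hom}$-valued solution of \eqref{hom} on a compact time interval. For small $\e$ there is an approximate solution such that
$$V_a=\cV(x/\e,\bar V)+O(\e),\qquad f_a=f,\qquad g_a=g+O(\e).$$
If $\curl\xi=0$, then $u_a$ is potential.
\end{lemma}

\begin{proof}
Let $\rho^0,u^0,q^0,c^0,P^0$ and $\chi$ be the density, velocity, momentum, sound speed, matrix \eqref{P} and corrector of the cell flow with mean $\bar V(t,x)$. They are smooth functions of $(t,x,y)$. We set
$$\phi=\big(\e\chi+\e^2\phi_2+\e^3\phi_3\big)(t,x,x/\e),\qquad u_a=\xi+\na\phi,\qquad B_a=b-\p_t\phi,$$
and $\rho_a=h^{-1}(B_a-|u_a|^2/2)$. This state is subsonic for small $\e$. It satisfies $\p_tu_a+\na B_a=\p_t\xi+\na b=f$ exactly. By \eqref{P},
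$$q_a=q^0+\e q^1+O(\e^2),\qquad q^1=P^0u^1-\frac{\rho^0\,\p_t\chi}{(c^0)^2}\,u^0,\qquad u^1=\na_x\chi+\na_y\phi_2 .$$
We define $\phi_2$, with zero mean, by the linear elliptic problem
$$\na_y\cdot q^1=g-\p_t\rho^0-\na_x\cdot q^0\quad\text{in }Y,\qquad q^1\cdot n=0\quad\text{on }\p Y .$$
Its solvability condition is the first equation of \eqref{hom}. Since $\na_y\cdot q^0=0$, we obtain $\p_t\rho_a+\na\cdot q_a=g+O(\e)$.

On $\p Y$ we have $u^0\cdot n=0$, so $q^1\cdot n=\rho^0u^1\cdot n$, and thus $u^1\cdot n=0$. Extend $n$ smoothly to $\overline Y$, and choose a smooth $\zeta(y)$ with $\zeta=0$ and $\p_n\zeta=1$ on $\p Y$. Put $\phi_3=-\zeta\,n\cdot\na_x\phi_2$. Then on the boundary
$$u_a\cdot n=\e^2(\na_x\phi_2+\na_y\phi_3)\cdot n+\e^3\na_x\phi_3\cdot n=0 .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lem:data}, $\bar V$ is well defined. Fix $0<T<T_{\rm hom}$ and let $V_a$ be given by Lemma \ref{lem:wkb} on $[0,T]$. After enlarging $M$ and $\cK$, we may apply Proposition \ref{prop:stab} with $\delta=1$ and
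$$\kappa=C\e+\|V_0^\e-\cV(x/\e,\bar V_0)\|_{L^2}.$$
This quantity tends to $0$ by Lemma \ref{lem:data}. We obtain $T^*_\e>T$, the estimate \eqref{rate}, and a uniform bound on $\|V^\e\|_m$. By \eqref{sob} and \eqref{interp}, $\|V^\e-V_a\|_{L^\infty}\le C\kappa^{1-4/m}$, which gives the uniform convergence.

For the converse, solve \eqref{hom} on a short interval $[-t_0,0]$. The second equation preserves the condition $\curl\xi=0$. Lemmas \ref{lem:wkb} and \ref{lem:prep} then provide admissible data within $C\e$ of $\cV(x/\e,\bar V_0)$ in $L^2$. Since $\av{\cV(\cdot,\bar V_0)}=\bar V_0$, their weak limit is $\bar V_0$. \qed

\section{Existence beyond the breaking time in the Boussinesq regime}

Throughout this section $F=0$, $\delta=\e^2$, and \eqref{span} holds. We set
$$\bar a_{ij}=\av{E_i\cdot E_j},\qquad L=\sum_{i,j}\bar a_{ij}\p_i\p_j .$$
Thus $c_k^2=\bar ak\cdot k$. The coefficient $\beta_k$ is a quartic form in $k$, and $\beta(\na)$ denotes the operator obtained by replacing $k$ with $\na$ in it.

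\subsection{The effective Boussinesq equation}
The sign of the dispersion tensor of a periodic medium is known \cite{COV}. What we need is that it does not degenerate in any direction.

\begin{lemma}\label{lem:beta}
There is $C$ such that $C^{-1}|k|\le c_k\le C|k|$ and $C^{-1}|k|^4\le\beta_k\le C|k|^4$ for all $k\in\R^d$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove positivity for $k\ne0$. As in Lemma \ref{lem:cell}, $E_k$ does not vanish identically, so $c_k>0$. If $\beta_k=0$, then $|E_k|$ is constant by \eqref{corr}. The components of $E_k$ are harmonic, so $0=\Delta|E_k|^2=2|\na E_k|^2$. Then $E_k$ is a nonzero constant vector tangent to $\p Y$, which contradicts \eqref{span}.
\end{proof}

We write the expansion in the harmonic coordinates $X_i=x_i+\e\chi_{e_i}(x/\e)$, as in \cite{OZ}. The boundary condition will then hold exactly.

\begin{lemma}\label{lem:bouss}
Let $\Psi(t,X)$ be bounded on $\R\times\T^d$ with all its derivatives, uniformly in $\e$. Assume that
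\begin{equation}\label{bouss}
\p_t^2\Psi-L\Psi=\e^2\big(\beta(\na)\Psi-\mathcal Q(\Psi)\big)+O(\e^3),\qquad \mathcal Q(\Psi)=\p_t(\bar a\na\Psi\cdot\na\Psi)+(\gamma-1)\p_t\Psi\,L\Psi .
\end{equation}
For small $\e$ there is an approximate solution, defined for all $t\in\R$, such that $u_a$ is potential and
$$V_a=\e^2\Big(-\p_t\Psi(t,x),\ \sum_i\p_i\Psi(t,x)E_i(x/\e)\Big)+O(\e^3),\qquad f_a=0,\qquad g_a=O(\e^5).$$
\end{lemma}

\begin{proof}
We take $u_a=\e^2\na\psi$, $B_a=-\e^2\p_t\psi$ and $\rho_a=h^{-1}(B_a-|u_a|^2/2)$, so that $f_a=0$. Since $d\rho=\rho c_s^{-2}dh$ and $c_s^2=1+(\gamma-1)h$, the residual in the mass equation is $g_a=\e^2\rho_ac_s^{-2}\mathcal R$, where
\begin{equation}\label{res}
\begin{aligned}
\mathcal R={}&\Delta\psi-\p_t^2\psi-\e^2\big(\p_t|\na\psi|^2+(\gamma-1)\p_t\psi\,\Delta\psi\big)\\
&-\tfrac12\e^4\big(\na\psi\cdot\na|\na\psi|^2+(\gamma-1)|\na\psi|^2\Delta\psi\big).
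\end{aligned}
\end{equation}

On functions of $(t,X,y)$ evaluated at $y=x/\e$, we have $\na=\sum_iE_i\p_{X_i}+\e^{-1}\na_y$. As $\na_y\cdot E_i=0$,
$$\Delta=\e^{-2}\Delta_y+\e^{-1}L_1+L_0,\qquad L_1=2\sum_iE_i\cdot\na_y\p_{X_i},\qquad L_0=\sum_{i,j}(E_i\cdot E_j)\p_{X_i}\p_{X_j}.$$
By \eqref{orth}, $\av{L_1G}=0$ for every $G$. We look for
$$\psi=\Psi(t,X)+\big(\e^2\psi_2+\e^3\psi_3+\e^4\psi_4\big)(t,X,y),$$
where each $\psi_j$ has zero mean in $y$ and satisfies $n\cdot\na_y\psi_j=0$ on $\p Y$. Since $E_i\cdot n=0$, this ensures that $u_a\cdot n=0$.

The first two correctors are defined by
$$\Delta_y\psi_2=(L-L_0)\Psi,\qquad\Delta_y\psi_3=-L_1\psi_2 ,$$
where both right-hand sides have zero mean. Then $\Delta\psi=L\Psi+O(\e^2)$ and $\na\psi=\sum_iE_i\p_i\Psi+O(\e)$. The second line of \eqref{res} is $O(\e^3)$, and we find
$$\mathcal R=L\Psi-\p_t^2\Psi+\e^2(\Delta_y\psi_4+G)+O(\e^3),$$
$$G=L_1\psi_3+(L_0-\p_t^2)\psi_2-\p_t\Big|\sum_iE_i\p_i\Psi\Big|^2-(\gamma-1)\p_t\Psi\,L\Psi .$$

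Write $\vartheta_k=\sum k_ik_j\vartheta_{ij}$ with $\vartheta_{ij}=\vartheta_{ji}$, so that $\psi_2=\sum\vartheta_{ij}\p_i\p_j\Psi$. By \eqref{corr},
$$\av{(E_i\cdot E_j)\vartheta_{i'j'}}=\av{\na\vartheta_{ij}\cdot\na\vartheta_{i'j'}} .$$
Hence $\av{L_0\psi_2}=\beta(\na)\Psi$ and $\av G=\beta(\na)\Psi-\mathcal Q(\Psi)$. We choose $\psi_4$ such that $\Delta_y\psi_4=\av G-G$. Then $\mathcal R=O(\e^3)$ by \eqref{bouss}. The formula for $V_a$ follows because $X=x+O(\e)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We solve \eqref{bouss} by a superposition of plane waves. The construction uses the fact, familiar in nonlinear acoustics \cite{HMR,Mas01}, that sound waves resonate only when they travel in the same direction.

\medskip
{\bf Step 1. Bounds on the KdV waves.} Smooth periodic solutions of $\p_tv+v\p_\theta v+\p_\theta^3v=0$ are global. For every $s\in\N$ and $R>0$, the conservation laws give
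$$\sup_{t\in\R}\|v(t)\|_{H^s}\le C(s,R)\|v(0)\|_{H^s}\qquad\text{whenever }\|v(0)\|_{H^s}\le R,$$
see \cite{Lax,BS}. The function $\eta_k$ is a rescaling of such a solution:
$$\eta_k(\tau,\theta)=\frac{\beta_k}{(\gamma+1)c_k^2}\ v\Big(\frac{\beta_k\tau}{2c_k},\theta\Big).$$
Since $b_0$ and $\varphi_0$ are smooth, every Sobolev norm of $\eta_k(0)$ decays faster than any power of $|k|$. By Lemma \ref{lem:beta} and the equation, we conclude that for all $i,j,N$
\begin{equation}\label{decay}
\sup_{\R\times\T}|\p_\tau^i\p_\theta^j\eta_k|\le C_{i,j,N}|k|^{-N}.
\end{equation}
The mean of $\eta_k$ in $\theta$ remains zero. Let $\Psi_k$ be the primitive of $\eta_k/c_k$ with zero mean, and let primes denote derivatives in $\theta$. Then \eqref{kdv} becomes
\begin{equation}\label{pkdv}
2c_k\p_\tau\Psi_k'+\beta_k\Psi_k''''+(\gamma+1)c_k^3\Psi_k'\Psi_k''=0 .
\end{equation}

\medskip
{\bf Step 2. Interactions between different directions.} For $k,l\in\mathcal P$, set
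$$\sigma_{kl}=c_kc_l-\bar ak\cdot l,\qquad N_{kl}=2c_l\,\bar ak\cdot l+(\gamma-1)c_kc_l^2 .$$
Note that $N_{kk}=(\gamma+1)c_k^3$. We claim that
\begin{equation}\label{divisor}
\sigma_{kl}\ge\frac1{C|k||l|}\qquad\text{for }k\ne l.
\end{equation}
This is clear if $\bar ak\cdot l\le0$. Otherwise the distinct primitive vectors $k$ and $l$ are not collinear, so $|k\wedge l|\ge1$, and
$$\sigma_{kl}=\frac{c_k^2c_l^2-(\bar ak\cdot l)^2}{c_kc_l+\bar ak\cdot l}\ge\frac{|k\wedge l|^2}{C|k||l|}.$$

Evaluating each $\Psi_k$ at $(\e^2t,\,k\cdot X-c_kt)$, we define
$$\Psi=\sum_{k\in\mathcal P}\Psi_k+\e^2\sum_{k\ne l}\frac{N_{kl}}{2\sigma_{kl}}\,\Psi_k\Psi_l' .$$
By \eqref{decay} and \eqref{divisor}, these series converge with all their derivatives, uniformly in $(t,X)$ and $\e$. We have
$$(\p_t^2-L)(\Psi_k\Psi_l')=2\sigma_{kl}\Psi_k'\Psi_l''+O(\e^2),$$
and the remainders are summable. Consequently,
\begin{align*}
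\p_t^2\Psi-L\Psi&=\e^2\Big(-2\sum_kc_k\p_\tau\Psi_k'+\sum_{k\ne l}N_{kl}\Psi_k'\Psi_l''\Big)+O(\e^4),\\
\beta(\na)\Psi-\mathcal Q(\Psi)&=\sum_k\beta_k\Psi_k''''+\sum_{k,l}N_{kl}\Psi_k'\Psi_l''+O(\e^2).
\end{align*}
In view of \eqref{pkdv}, $\Psi$ satisfies \eqref{bouss}. Lemma \ref{lem:bouss} now gives an approximate solution with
\begin{equation}\label{Va}
V_a=V_{\rm KdV}+O(\e^3),\qquad F_a=O(\e^5),\qquad\text{uniformly for }t\in\R .
\end{equation}

\medskip
{\bf Step 3. Conclusion.} The existence of the data follows from \eqref{Va} and Lemma \ref{lem:prep} with $t_0=1$.

Consider now any data as in the theorem. After enlarging $M$ and $\cK$, the hypotheses of Proposition \ref{prop:stab} hold on $[0,T/\e^2]$ with $\kappa=C(1+T)\e$, provided that $\kappa\le e^{-C_0(1+T)}$. If $\tau_0$ and $\e$ are small, this is true for all $T\le\tau_0\log(1/\e)$. We obtain the lower bound on $T^*_\e$ and, by taking $T=\e^2t$, the $L^2$ estimate.

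Finally, take $T=\tau_0\log(1/\e)$. By \eqref{sob}, \eqref{interp} and \eqref{stab},
$$\sup_{[0,T/\e^2]}\|V^\e-V_a\|_{L^\infty}\le Ce^{CT}\e^{3-4/m}.$$
Since $4/m\le2/5$, the right-hand side is at most $C\e^{5/2}$ if $\tau_0$ is small enough. \qed

\subsection{Proof of Corollary \ref{cor}}
Consider the cell flows with parameters $(b,\nu k)$, where $b$ and $\nu$ are small. By uniqueness, $u$ is odd in $\nu$. At $\nu=0$ the density is constant, so that $\p_\nu u=E_k$ there. Hence $u=\nu E_k+O(|\nu|^3)$. By \eqref{orth}, $\av{k\cdot E_k}=c_k^2$. Up to terms which are cubic in $(b,\nu)$, we therefore have
$$\bar\rho=1+b+\tfrac{2-\gamma}2\,b^2-\tfrac12c_k^2\nu^2,\qquad k\cdot\bar q=c_k^2(1+b)\nu .$$

Functions $(b,\nu)$ of $t$ and $\theta=k\cdot x$ give solutions of \eqref{hom} if
$$\p_t\bar\rho+\p_\theta(k\cdot\bar q)=0,\qquad\p_t\nu+\p_\theta b=0 .$$
This system is strictly hyperbolic near the origin. Its forward simple waves have the form $\nu=\nu(b)$ and $\p_tb+\Lambda(b)\p_\theta b=0$, where $\nu(0)=0$ and
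$$\Lambda\frac{d\nu}{db}=1,\qquad\Lambda\frac{d\bar\rho}{db}=\frac{d(k\cdot\bar q)}{db}.$$
Inserting the expansions above, we find
$$\nu=\frac b{c_k}+O(b^2),\qquad\Lambda=c_k\Big(1+\frac{\gamma+1}2\,b\Big)+O(b^2).$$
The gradient blows up at the time $1/\max_\theta\big(-\p_\theta\Lambda(\e^2\eta^0)\big)$, which is the announced value of $T_{\rm hom}$.

Moreover, $\cV(x/\e,\bar V(0))$ differs by at most $C\e^4$ from the function $V_{\rm KdV}(0)$ associated with $b_0=\eta^0(k\cdot x)$ and $\na\varphi_0=k\,\eta^0(k\cdot x)/c_k$. The remaining assertions thus follow from Theorem \ref{thm3}. \qed

\section{Final comments}

The bounds of Theorem \ref{thm1} cannot be expected for general rotational flows. Let $d=2$ and $F=0$. Consider smooth solutions, potential or not, such that $V\in\cK$ and $\|V\|_m\le K$ on $[0,T]$. Suppose that the initial tangential velocity vanishes at a point of $\p\Oe$ where its derivative along the boundary is at most $-2\lambda/\e$, with $\lambda>0$ fixed. This is a non-degenerate rear stagnation point.

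By \eqref{sob}, there are a boundary arc of length comparable to $\e$ around this point and a time $T_1>0$ independent of $\e$, such that the flow maps the arc into itself and contracts it at the rate $\lambda/\e$ on $[0,T_1]$. The quantity $\rho^{-1}\curl u$ is transported, and its gradient is at most $C\e^{-2}$. Its initial oscillation on the arc is therefore at most $C\e^{-1}e^{-\lambda T_1/\e}$. A theory which includes vorticity will thus need other norms.

Our results also say nothing about flows which become sonic in the pores. Finally, we do not know whether the logarithm in Theorem \ref{thm3} can be replaced by a power of $1/\e$.

\section{Appendix}

{\bf 1. Proof of Lemma \ref{lem:sob}.} The set $\widetilde Y$ is smooth and periodic, so it satisfies a uniform cone condition. Let $x_0\in\Oe$ and $\omega=\Oe\cap B(x_0,\e/4)$. Since $d\le3$, the Sobolev inequality on a cone gives, after rescaling,
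$$|v(x_0)|^2\le C\e^{-d}\sum_{j\le2}\int_\omega|(\e\na)^jv|^2dx .$$
For a function $G$ on the finite lattice $\e\Z^d/\Z^d$, we have
$$\max_z|G(z)|^2\le C\e^d\sum_z\sum_{|\alpha|\le2}|D^\alpha G(z)|^2 .$$
This follows from the discrete Fourier expansion of $G$. Indeed, $\e^{-1}|e^{2\pi i\e p}-1|\ge4|p|$ for $|p|\le1/(2\e)$, and $\sum_{p\in\Z^d}(1+|p|^2)^{-2}<\infty$.

We apply this to $G(z)=(\e\na)^jv(x+z)$ and integrate over $x\in\omega$. The translates $\omega+z$ are disjoint subsets of $\Oe$, so \eqref{sob} follows.

For \eqref{interp}, we use three inequalities in $L^2(\Oe)$:
\begin{align*}
\|D_jv\|^2&\le\|v\|\,\|D_j^2v\|,\\
\|\e\na v\|^2&\le C\|v\|\big(\|v\|+\|(\e\na)^2v\|\big),\\
\sup_I\|\p_tv\|^2&\le C(\ell)\sup_I\|v\|\,\Big(\sup_I\|v\|+\sup_I\|\p_t^2v\|\Big).
\end{align*}
The first one is a summation by parts, since $D_j^*=-\mathsf T_j^{-1}D_j$. The second one is the rescaled interpolation inequality for domains with the cone condition, whose constant depends only on the cone \cite[Theorem 5.2]{AF}. The third one is Landau's inequality.

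Applied to $\Gamma v$ with $|\Gamma|\le s-1$, they give $[v]_s^2\le C[v]_{s-1}[v]_{s+1}$. Iterating this inequality yields \eqref{interp}. \qed

\medskip
{\bf 2. Proof of Lemma \ref{lem:divcurl}.} Let $S_0$ be a constant symmetric matrix with $K^{-1}I\le S_0\le KI$. Every smooth field $v$ on $\overline Y$ with $v\cdot n=0$ satisfies
\begin{equation}\label{gaffney}
\|v\|_{H^{j+1}(Y)}\le C_2\big(\|\na\cdot v\|_{H^j(Y)}+\|\curl_{S_0}v\|_{H^j(Y)}+\|v\|_{L^2(Y)}\big).
\end{equation}
This is the standard elliptic estimate for the exterior derivative and the codifferential \cite{Schw}. It is applied to the one-form $S_0v$, which has no normal component, on the compact manifold $\overline Y$ with the flat metric $S_0$. The estimate is stable under small changes of $S_0$, so by compactness $C_2$ depends only on $j$, $K$ and $Y$.

We now rescale $\Oe$ by $y=x/\e$, so that $|\na S|\le K$. Take a periodic partition of unity $\sum_\iota\zeta_\iota^2=1$, subordinate to balls $\mathcal B_\iota$ of a small radius $r_1<1/4$ with bounded overlap. On the fluid part of $\mathcal B_\iota$ we have $|S-S_\iota|\le CKr_1$, where $S_\iota$ is one of the values taken by $S$ there.

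The field $\zeta_\iota v$ is tangent to the boundary and can be regarded as a field on $Y$. We apply \eqref{gaffney} to it with $S_0=S_\iota$, and then replace $S_\iota$ by $S$ in the terms of highest order. This gives
\begin{align*}
\|\zeta_\iota\na^{j+1}v\|_{L^2}^2\le{}&C_3\sum_{|\mu|=j}\big(\|\zeta_\iota\na\cdot\p^\mu v\|_{L^2}^2+\|\zeta_\iota\curl_S\p^\mu v\|_{L^2}^2\big)\\
&+C_3r_1^2\|\zeta_\iota\na^{j+1}v\|_{L^2}^2+C(r_1)\|v\|^2_{H^j(\mathcal B_\iota\cap\widetilde Y)},
\end{align*}
where $C_3$ does not depend on $r_1$. We fix $r_1$ such that $C_3r_1^2\le1/2$ and absorb the corresponding term. Summing over $\iota$ and scaling back proves the lemma. \qed

\end{document}
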